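\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\rD}{\mathrm D}
\newcommand{\rT}{\mathrm T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sI}{\mathsf I}
\newcommand{\bw}{\mathbf w}
\newcommand{\fn}{\mathfrak n}
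\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Scaling-Critical Well-Posedness for the Boltzmann\\
and Landau Equations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local well-posedness theorem of Chen, Nguyen and
Yang for the inhomogeneous non-cutoff Boltzmann and Landau equations with very
soft potentials. The theorem concerns perturbations of a Maxwellian that are
small in a weighted, anisotropic, scaling-critical potential norm. We keep its
range of parameters, its solution norm and all its conclusions, and we need no
smoothness of the angular kernel. After localization the critical norm is
translation invariant, so Minkowski's inequality replaces the sharp pointwise
theory of the kinetic heat kernel. One divergence form and one Schauder estimate
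then cover both equations.
\end{abstract}

\noindent\textbf{Keywords}: non-cutoff Boltzmann equation, Landau equation,
very soft potentials, critical spaces, Schauder estimates

\tableofcontents

\section{Introduction}

This paper concerns the kinetic equation
\begin{equation}\label{eq:F}
\partial_tF+v\cdot\nabla_xF=\cQ(F,F),\qquad x,v\in\R^d,\quad d\ge3,
\end{equation}
in the very soft range
\begin{equation}\label{eq:range}
0<s\le1,\qquad -d-2s<\gamma\le-2s,\qquad \kappa:=-\gamma-2s\in[0,d).
\end{equation}
When $s<1$, $\cQ$ is the Boltzmann operator, symmetrized to a half-sphere:
\[
\cQ(f,g)(v)=\int_{\R^d}\int_{\cos\theta\ge0}
\bigl(f(v_*')g(v')-f(v_*)g(v)\bigr)|v-v_*|^\gamma b(\cos\theta)\dd\sigma\dd v_*.
\]
Here $\sigma\in\Sp^{d-1}$, $\theta$ is the angle between $\sigma$ and $v-v_*$, and
$v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$. For some $c_b,C_b>0$ and
$\delta_0\in(0,1)$ we assume
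\begin{equation}\label{eq:b}
c_b\one_{r\ge1-\delta_0}\le(1-r)^{\frac{d-1+2s}2}b(r)\le C_b,\qquad 0\le r<1.
\end{equation}
When $s=1$, $\cQ$ is the Landau operator
\[
\cQ(f,g)=\operatorname{div}_v\bigl((\mathbf a\star f)\nabla_vg-(\mathbf a\star\nabla_vf)g\bigr),
\qquad \mathbf a(w)=|w|^{-\kappa}(\mathrm{Id}-\hat w\otimes\hat w),
\]
where $\hat w=w/|w|$ and $\star$ is convolution in $v$.

In both cases $\cQ(F,\cdot)$ is a diffusion of order $2s$ whose strength is
measured by the potential $|\cdot|^{-\kappa}\star F$. The supremum of this
potential is unchanged by the scaling
$F\mapsto\lambda^{d-\kappa}F(\lambda^{2s}t,\lambda^{1+2s}x,\lambda v)$ of
\eqref{eq:F}. Chen, Nguyen and Yang \cite{CNY} proved well-posedness near a
Maxwellian under a smallness condition at this critical level. Our aim is a
simpler proof of their theorem.

\subsection{Main result}

Write $F=\mu+f$ with $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. Since $\cQ(\mu,\mu)=0$,
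the problem becomes
\begin{equation}\label{eq:f}
\partial_tf+v\cdot\nabla_xf=\cQ(\mu,f)+\cQ(f,\mu)+\cQ(f,f),\qquad f|_{t=0}=f_0.
\end{equation}
We recall the norms of \cite{CNY}. Let $\jap v=(1+|v|^2)^{1/2}$,
$[w]_p=|w|+|w\cdot p|$ and
$\bw(x,v)=\jap{(x,v)}^{\varkappa_1}\jap v^{\varkappa_2}$. The data norm is
\[
\|f_0\|_{\rm cr}=\esssup_{x,v}\,\bw\,\mathbf If_0,\qquad
\mathbf Ig(x,v)=\sup_{p\in\R^d}\jap p\int_{[w]_p\le1}[w]_p^{-\kappa}
\esssup_{|y|\le1}|g(x+y,v+w)|\dd w.
\]
Let $\cO_p$ be the symmetric matrix that multiplies $p$ by $\jap p^{-1}$ and fixes
$p^\perp$. Put $\delta_zg=g(x,v+z)-g(x,v)$ and
\[
R_p(t)=(t\jap p^{-\kappa})^{\frac1{2s}},\qquad \cD_p=\cO_p\nabla_v,\qquad
\nabla_{t,p}=\jap p^{-1}R_p(t)\,(t\nabla_x,\nabla_v).
\]
Let $k=\lfloor s\rfloor$. Fix $\eps\in((2s-1)_+,s)$ if $s<1$, and $\eps\in(0,1)$
if $s=1$. With $\mathbf W_tg=\bw\,(R_v(t)^{d-\kappa}|g|+\mathbf Ig)$, the solution
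norm is
\begin{align*}
\|f\|_T=\sup_{0<t\le T}\sum_{|\alpha|\le N_0}\Big\{&
\sup_{x,v}\mathbf W_t\big[\nabla_{t,p}^\alpha f(t)\big]\big|_{p=v}\\
&+\sup_{z\ne0}\ \sup_{x,v:\,[z]_v\le1}\Big(\frac{R_v(t)}{[z]_v}\Big)^{\eps}
\mathbf W_t\big[\delta_z(R_p(t)\cD_p)^k\nabla_{t,p}^\alpha f(t)\big]\big|_{p=v}\Big\}.
\end{align*}
Suprema in $(x,v)$ are essential suprema. Up to the grouping of terms, this is
the sum of the $Y$- and $Z$-norms of \cite{CNY}.

\begin{theorem}[{\cite[Theorem 1.2]{CNY}}]\label{thm}
Assume \eqref{eq:range}, and \eqref{eq:b} if $s<1$. Let $N_0\ge10d$ be an integer,
$\varkappa_1\ge0$ and $\varkappa_2>10s^{-1}(d+2)N_0$. There are constants
$T_0,\delta_{\rm loc},\delta_*\in(0,1)$ and $C_1\ge1$, independent of $f_0$, with
$4C_1\delta_{\rm loc}\le\delta_*$, for which the following holds. If
$\mu+f_0\ge0$ and $\|f_0\|_{\rm cr}\le\delta_{\rm loc}$, then \eqref{eq:f} has a
distributional solution $f$ on $(0,T_0]$ with
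\[
\mu+f\ge0,\qquad f(t)\to f_0\ \text{ in }\mathscr D'(\R^{2d})\text{ as }t\downarrow0,
\qquad \|f\|_{T_0}\le C_1\|f_0\|_{\rm cr}.
\]
It is the only distributional solution with this initial trace whose norm
$\|\cdot\|_{T_0}$ is at most $\delta_*$. In particular it is the only one whose
norm is at most $4C_1\|f_0\|_{\rm cr}$.
\end{theorem}

\begin{remark}
The statement in \cite{CNY} also assumes bounds on all derivatives of
$(1-r)^{(d-1+2s)/2}b(r)$. We do not use them. The uniqueness radius $\delta_*$ is
fixed, so any larger value of $C_1$ is allowed after decreasing
$\delta_{\rm loc}$. The same paper goes on to a global continuation corollary and
to a Green-function theorem for prescribed backgrounds. These are separate
results, and we do not reprove them.
\end{remark}

The proof in \cite{CNY} evaluates a Duhamel formula with the freezing velocity
equal to the output velocity. The kernel then changes from point to point and
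has to transport the weights. This calls for a sharp anisotropic pointwise
profile, far-field decay, and weighted convolution estimates. The resulting
bounds are carried through four families of norms, separately for $s<1$ and
$s=1$. We avoid this work by three changes.

\begin{enumerate}
\item We cut phase space into cells that move with the free flow. On a cell the
weight is constant, and $\mathbf I$ can be replaced by a norm that is invariant
under translations and shears. The frozen kernel is a Schwartz function
convolved with a probability measure. By Minkowski's inequality, nothing more
has to be known about that measure. All $N_0$ derivatives and the pointwise
bound are built into one local norm.
\item We write both collision operators, apart from the large jumps, as the
divergence of the same flux $C_f\rD_hg-g\rD_hC_f$. Here $\rD_h$ is a difference if
$s<1$ and a derivative if $s=1$. The critical bilinear estimate becomes the
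product rule. The freezing error is estimated by the same lemma on fluxes.
\item We start from a time $t_0>0$, where all functions are classical, and run a
single contraction on the set $\{\mu+f\ge0\}$. Then we let $t_0\to0$.
\end{enumerate}

\noindent{\bf Related works.}\quad
The perturbative energy theory for these equations goes back to
\cite{Guo,GS,AMUXY}. Bounded rough data are treated in \cite{HSTL,HSTB,SS}, and
the approach of \cite{CNY} is related to \cite{CHN}.

The theorem, its norms and the plan of freezing the Maxwellian coefficient belong
to \cite{CNY}. We also take five ideas from that paper and prove them in the
form we need: the trace of $\mathbf I$ on hyperplanes, the transfer of one velocity
difference to the kernel, the division of the Duhamel integral at $t/2$, the
iteration with $\cQ(F^n,F^{n+1})$, and the correction of mollified data by a
ratio of Maxwellians.

Divergence forms of the Boltzmann operator were studied by Villani \cite{V}.
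Lemma~\ref{lem:cancel} is a version of the cancellation lemma of \cite{ADVW}. The
matrix $\cO_p$ is the change of variables of \cite{CSS,ISg}. Splitting a L\'evy
process at its natural scale is a known device \cite{SSW}. Its kinetic form
appears in \cite{CZ,HZ}, and in \cite{CNY} it is the first step toward the
pointwise profile. Schauder estimates for nonlocal kinetic equations are proved
in \cite{HWZ,ISs}, and \cite{HWZ} already works with integral bounds on the
kernel. Gluing frozen solutions by a partition of unity is classical
\cite{LSU}, and our source norm is a $K$-functional \cite{BL}. Apart from
standard analysis, the only result we quote without proof is the Carleman change
of variables \eqref{eq:carl}.

\medskip
Section~\ref{sec:geo} treats the collision coefficients and the frozen equation.
Section~\ref{sec:wp} glues the local estimates and proves Theorem~\ref{thm}.

\section{Collision geometry and the frozen kinetic equation}\label{sec:geo}

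\subsection{Notation and local norms}

We use two parameters $\rho$ and $T$, always subject to
\begin{equation}\label{eq:rho}
0<\rho\le\frac1{10d},\qquad 2\rho^2\le\delta_0\ \text{ if }s<1,\qquad
T^{\frac1{2s}}\le\rho^2.
\end{equation}
All times lie in $[0,T]$. Constants in $\lesssim$ and $\asymp$ depend only on the
parameters of Theorem~\ref{thm}. Dependence on $\rho$ is shown by
$\lesssim_\rho$. Set
\[
\beta=1-\frac{k+\eps}{2s}\in(0,1),\qquad K=\frac{(d+2)N_0}s,
\qquad\text{so that}\quad\varkappa_2-K>3d+3.
\]
Let $\rT_hg=g(x,v+h)$ and $|h|_p=|\cO_p^{-1}h|=|h|\jap{p\cdot\hat h}\asymp[h]_p$.
Then $|h|\le|h|_p\le\jap p|h|$ and $\det\cO_p=\jap p^{-1}$. A \emph{frame} is a
pair $(t,p)$ with $t>0$. In a given frame we write $R=R_p(t)\le\rho^2$, so that
$\jap p^{-\kappa}=R^{2s}/t$. The following table lets us treat the two equations
together.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
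&\rD_h&\rT_h^\circ&\nu&\nu^>&\lambda(h)\\ \hline
s<1&\delta_h&\rT_h&\frac12\one_{|h|\le\rho}|h|^{-d-2s}\dd h&
\one_{|h|>\rho}|h|^{-d-2s}\dd h&(|h|_p/R)^\eps\\
s=1&h\cdot\nabla_v&\mathrm{Id}&\frac{d-1}{|\Sp^{d-2}|}\,\mathcal H^{d-1}|_{\Sp^{d-1}}&0&|h|_p/R
\end{array}
\]
In both cases $\rD_{-h}$ is the adjoint of $\rD_h$, and
\begin{equation}\label{eq:leib}
\rD_h(cg)=c\,\rD_hg+(\rD_hc)\rT_h^\circ g,\qquad\quad
|h|/\rho\le(R/\rho)^\eps\lambda(h)\ \text{ on }\supp\nu.
\end{equation}

The translation-invariant version of $\mathbf I$ is
\[
\|g\|_E=\sup_{v,p}\jap p\int_{[w]_p\le1}[w]_p^{-\kappa}\|g(\cdot,v+w)\|_{L^\infty_x}\dd w.
\]
This norm is monotone in $|g|$ and satisfies Minkowski's integral inequality. It
is invariant under translations and under the shears
$\Sigma_\theta g=g(x-\theta v,v)$. It is lower semicontinuous for convergence in
$\mathscr D'$, as one sees by mollifying and applying Fatou's lemma. Since
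$\kappa<d$, we have $\|g\|_E\lesssim\|g\|_\infty$. Directly from the definition,
\begin{equation}\label{eq:cell}
\int_{|w|_p\le r}\|g(\cdot,v+w)\|_{L^\infty_x}\dd w\lesssim r^\kappa\jap p^{-1}\|g\|_E,
\qquad0<r\le1.
\end{equation}

In the frame $(t,p)$ we define a base norm, a flux norm, a H\"older norm and a
source norm:
\begin{align*}
\|g\|_\sB&=\sum_{|\alpha|\le N_0}\big(\|\nabla_{t,p}^\alpha g\|_E
 +R^{d-\kappa}\|\nabla_{t,p}^\alpha g\|_\infty\big),\\
\|g\|_\sF&=\|g\|_\sB\quad(s<1),\qquad
\|g\|_\sF=\|g\|_\sB+\sup_{z\ne0}(R/|z|_p)^\eps\|\delta_zg\|_\sB\quad(s=1),\\
\|g\|_\sH&=\|g\|_\sF+\sup_{z\ne0}\lambda(z)^{-1}\|\rD_zg\|_\sF,\\
\|G\|_\sS&=\sup_{0<\theta\le T}t^{1-\beta}\theta^\beta
\inf\big\{\|G_0\|_\sB+\|G_1\|_\sB:\ G=G_0+R_p(\theta)\,\cD_p\cdot G_1\big\}.
\end{align*}
We write $\sB(t,p)$ and so on when the frame has to be shown. The norms
$\sB_\infty,\sF_\infty,\sH_\infty$ are built in the same way, starting from
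$\|c\|_{\sB_\infty}=\sum_{|\alpha|\le N_0}\|\nabla^\alpha_{t,p}c\|_\infty$. For
smooth $c$, let $\|c\|_\sM$ be the maximum of
$\rho^{|\alpha'|}\|\partial_x^\alpha\partial_v^{\alpha'}c\|_\infty$ over
$|\alpha|+|\alpha'|\le N_0+2$. We record four elementary facts.

\smallskip\noindent\emph{Products.} For $\mathsf Z\in\{\sB,\sF,\sH\}$, the Leibniz
rule and \eqref{eq:rho} give
\begin{equation}\label{eq:prod}
\begin{gathered}
\|cg\|_{\mathsf Z}\lesssim\|c\|_{\mathsf Z_\infty}\|g\|_{\mathsf Z},\qquad
\|c\|_{\mathsf Z}\lesssim\|c\|_{\mathsf Z_\infty}\lesssim\|c\|_\sM,\\
\|\rD_hc\|_{\sF_\infty}\lesssim|h|\,\|\nabla_vc\|_\sM,\qquad
\|cG\|_\sS\lesssim\|c\|_\sM\|G\|_\sS .
\end{gathered}
\end{equation}

\noindent\emph{Increments.} We have
$\|\delta_zg\|_\sB\lesssim\min\{\|g\|_\sB,|z|_p\|\cD_pg\|_\sB\}$. In particular,
differences with $|z|_p>R$ may be left out of the norms. Moreover,
\begin{equation}\label{eq:H}
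\|g\|_\sH\asymp\|g\|_\sB+\sup_{z\neq0}(R/|z|_p)^\eps\|\delta_z(R\cD_p)^kg\|_\sB
\lesssim\sum_{m\le2}\|(R\cD_p)^mg\|_\sB.
\end{equation}
When $k=1$, the missing first derivative is recovered from the identity
\begin{equation}\label{eq:interp}
z\cdot\nabla_vg=\delta_zg-\int_0^1z\cdot\delta_{\vartheta z}\nabla_vg\dd\vartheta,
\qquad |z|_p=R.
\end{equation}

\noindent\emph{Lower-order sources.} The choice $G_1=0$ gives
\begin{equation}\label{eq:low}
\|G\|_\sS\le t^{1-\beta}T^\beta\|G\|_\sB\le T\|G\|_\sB.
\end{equation}

\noindent\emph{Change of frame.} If $|p-q|\lesssim1$, then $\jap p\asymp\jap q$ and
$|h|_p\asymp|h|_q$. Each norm in the frame $(t,p)$ is then equivalent to the same
norm in the frame $(t,q)$. For arbitrary $p$ and $q$,
\begin{equation}\label{eq:frame}
\|g\|_{\sB(t,p)}\lesssim\Big(1+\frac{\jap q}{\jap p}\Big)^K\|g\|_{\sB(t,q)},\qquad
\|g\|_{\sH(t,p)}\lesssim\jap q^K\|g\|_{\sH(t,q)}.
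\end{equation}
Indeed, $\nabla_{t,p}=(\jap q/\jap p)^{|\gamma|/2s}\nabla_{t,q}$ and
$R_p=(\jap q/\jap p)^{\kappa/2s}R_q$. Also
$R_p/|z|_p\le\jap q^{|\gamma|/2s}R_q/|z|_q$. The total exponent is at most
$(N_0+d+2)|\gamma|/2s\le K$.

\subsection{A divergence form of the collision operator}

Call a function \emph{regular} if it and its velocity derivatives of order at most
two are continuous and $O(\jap v^{-3d-3})$. For $h\ne0$ define
\begin{equation}\label{eq:C}
C_f(x,v,h)=\int_{h^\perp}f(x,v+w)|w|^{1-\kappa}A(|h|/|w|)\dd w,
\end{equation}
where $A\equiv1$ if $s=1$, and otherwise
\[
A(a)=2^{d-1}\jap a^{\gamma+2-d}a^{d-1+2s}\,
b\Big(\frac{1-a^2}{1+a^2}\Big)\one_{a\le1}.
\]
By \eqref{eq:b} and \eqref{eq:rho}, $0\le A\lesssim1$, and $A\gtrsim1$ on
$(0,\rho]$. The coefficient $C_f$ is even in $h$. The map $f\mapsto C_f$ commutes
with translations and derivatives in $(x,v)$.

For $s<1$, Carleman's change of variables $v'=v+h$, $v_*'=v+w$, $w\perp h$, has
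Jacobian $\dd\sigma\dd v_*=2^{d-1}|h|^{-1}|w+h|^{2-d}\dd w\dd h$; see
\cite[Lemma A.1]{S}. It gives
\begin{equation}\label{eq:carl}
\cQ(f,g)(v)=\mathrm{p.v.}\int_{\R^d}\big(C_f(v,h)g(v+h)-g(v)C_f(v+h,h)\big)
\frac{\dd h}{|h|^{d+2s}}.
\end{equation}
For regular $f$ and $g$, the underlying integral in $(h,w)$ converges absolutely
once $h$ is paired with $-h$. For $s=1$, we have
$\mathrm{Id}-\hat w\otimes\hat w=\frac{d-1}{|\Sp^{d-2}|}\int_{\Sp^{d-1}\cap w^\perp}h\otimes h\dd h$.
Exchanging the integrations in $h$ and $\hat w$ gives
$\mathbf a\star f=\int h\otimes h\,C_f\dd\nu$.

For a family of functions $J_h(x,v)$, define the distribution
\[
\Div J=-\int\rD_{-h}J_h\dd\nu(h).
\]
Then, for all $0<s\le1$,
\begin{equation}\label{eq:div}
\cQ(f,g)=\Div\big(C_f\rD_hg-g\rD_hC_f\big)+\cQ^>(f,g),\qquad
\cQ^>(f,g)=\int\big(C_f\rT_hg-g\,\rT_hC_f\big)\dd\nu^>.
\end{equation}
For $s=1$ this is the definition of $\cQ$. For $s<1$, the flux
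$J_h=C_f\delta_hg-g\delta_hC_f$ is the bracket in \eqref{eq:carl}. It satisfies
$\rT_{-h}J_h=-J_{-h}$, so that $-\rD_{-h}J_h=J_h+J_{-h}$. Regrouping the terms gives
the non-divergence form
\begin{equation}\label{eq:nondiv}
\begin{gathered}
\cQ(f,g)=\mathcal A_fg+g\,\mathcal Kf,\\
\mathcal A_fg=-\int C_f\,\rD_{-h}\rD_hg\dd\nu+\int C_f\,\delta_hg\dd\nu^>,\qquad
\mathcal Kf=\int\rD_{-h}\rD_hC_f\dd\nu-\int\delta_hC_f\dd\nu^>.
\end{gathered}
\end{equation}

Let $0<\ell\le\rho/2$. Fix a smooth $\varphi:[0,\infty)\to[0,1]$ that vanishes on
$[0,1]$ and equals one on $[2,\infty)$. The superscripts ``far'' and ``near'' mean
that $\varphi(|w|/\ell)$ or $1-\varphi(|w|/\ell)$ is inserted in \eqref{eq:C}.
Formulas \eqref{eq:div} and \eqref{eq:nondiv} hold for each of the two parts.

\begin{lemma}\label{lem:cancel}
There are kernels with $\|\Psi\|_\infty\lesssim_\rho1$ and
$\|\Psi^{\rm far}\|_\infty\lesssim\ell^\gamma$ such that, for regular $f$,
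\[
\int\rT_hC_f\dd\nu^>=\Psi\star f,\qquad\mathcal K^{\rm far}f=\Psi^{\rm far}\star f.
\]
\end{lemma}

\begin{proof}
If $s=1$, take $\Psi=0$ and
$\Psi^{\rm far}=-\sum_{i,j}\partial_i\partial_j(\varphi(|\cdot|/\ell)\mathbf a_{ij})$.
If $s<1$, write $w=re$ and $h=are'$ with $(e,e')$ orthonormal. The measure
$|w|^{1-\kappa}|h|^{-d-2s}\dd w\dd h$ becomes $r^{d+\gamma-1}\dd r\,a^{-1-2s}\dd a$
times the invariant measure on such pairs. Both $e$ and $(e+ae')/\jap a$ are
uniformly distributed on the sphere, and $|w+h|=\jap ar$. We substitute
$r\mapsto r/\jap a$ in the terms that contain $f(v+w+h)$. With a dimensional
constant $c$, this gives
\begin{align*}
\Psi(u)&=c|u|^\gamma\int_0^1\jap a^{-d-\gamma}\one_{a|u|>\rho\jap a}\frac{A(a)\dd a}{a^{1+2s}},\\
\Psi^{\rm far}(u)&=c|u|^\gamma\int_0^1\Big[\varphi\Big(\frac{|u|}\ell\Big)
-\jap a^{-d-\gamma}\varphi\Big(\frac{|u|}{\ell\jap a}\Big)\Big]\frac{A(a)\dd a}{a^{1+2s}}.
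\end{align*}
The first kernel vanishes for $|u|\le\rho$ and is $O(\rho^{-2s}|u|^{-\kappa})$. In
the second, the bracket is $O(a^2)$ uniformly in $u$ and $\ell$, and it vanishes for
$|u|\le\ell$.
\end{proof}

\subsection{Estimates for coefficients and fluxes}

The size of the coefficients near a velocity $p$ is described by
\[
\Omega_p(h)=\jap p^{1-\kappa}\jap{p\cdot\hat h}^{-d-2s}.
\]
The substitution $h=\cO_py$ gives
\begin{equation}\label{eq:Omega}
\Omega_p(h)\frac{\dd h}{|h|^{d+2s}}=\jap p^{-\kappa}\frac{\dd y}{|y|^{d+2s}}\quad(s<1),
\qquad
\int|h|_p^2\,\Omega_p\dd\nu\lesssim\jap p^{-\kappa}\quad(s=1).
\end{equation}
The second formula uses $\int_{\Sp^{d-1}}|\cO_p^{-1}h|^{-d}\dd h=|\Sp^{d-1}|\det\cO_p$.
It follows that
\begin{equation}\label{eq:mom}
\int|h|^2\Omega_p\dd\nu+\int\Omega_p\dd\nu^>\lesssim_\rho1.
\end{equation}
For $s<1$ we have $\eps<2s<1+\eps$, and therefore, for every $r>0$,
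\begin{equation}\label{eq:rad}
\int\min\{1,|h|_p/r\}\,\lambda(h)\,\Omega_p(h)\dd\nu\lesssim t^{-1}(R/r)^{2s\beta}.
\end{equation}

\begin{lemma}\label{lem:plane}
Suppose that $g$ vanishes for $|v-q|>2$. For each $h\neq0$ and almost every $(x,v)$,
\[
C_{|g|}(x,v,h)\lesssim\jap{q-v}^{1-\kappa}\one_{|(q-v)\cdot\hat h|\le2}\,\|g\|_E.
\]
\end{lemma}

\begin{proof}
Let $m(v)=\|g(\cdot,v)\|_{L^\infty_x}$. We claim that, for almost every $v$,
\begin{equation}\label{eq:trace}
\int_{h^\perp\cap B_{1/4}}m(v+w)\big(1+|w|^{1-\kappa}\big)\dd w\lesssim\|g\|_E.
\end{equation}
By mollification and Fatou's lemma we may assume that $m$ is continuous. In the
definition of $\|g\|_E$, take $p=L\hat h$ and integrate in the variable
$w+a\hat h/\jap L$, where $w\perp h$ and $a\in\R$. The Jacobian cancels the factor
$\jap p$. Letting $L\to\infty$, we find
\[
\int_{h^\perp\cap B_{1/4}}m(v+w)\int_{|a|<1/2}(|w|+|a|)^{-\kappa}\dd a\dd w\le\|g\|_E.
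\]
The inner integral is at least $\max\{1,(2|w|)^{1-\kappa}\}$, which proves
\eqref{eq:trace}.

The plane $v+h^\perp$ misses $\overline{B_2(q)}$ unless $|(q-v)\cdot\hat h|\le2$.
Otherwise we cover the intersection by boundedly many discs of radius $1/4$,
centered at points of a fixed lattice in $h^\perp$, and apply \eqref{eq:trace} on
each. On the part $|w|\ge1/4$ of the intersection we have $|w|\asymp\jap{q-v}$. The
part $|w|<1/4$ is empty unless $\jap{q-v}\asymp1$.
\end{proof}

If $|(q-p)\cdot\hat h|\le4$, then $\jap{p\cdot\hat h}\lesssim\jap q$. Peetre's
inequality therefore gives
\begin{equation}\label{eq:peetre}
\jap{q-p}^{1-\kappa}\one_{|(q-p)\cdot\hat h|\le4}\lesssim\jap q^{2d+2}\,\Omega_p(h).
\end{equation}
Summing Lemma~\ref{lem:plane} over unit velocity balls, we obtain
\begin{equation}\label{eq:Cup}
|C_g(x,v,h)|\lesssim\Omega_p(h)\,\|\jap v^{3d+3}g\|_\infty\qquad\text{for }|v-p|\le2.
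\end{equation}
This applies in particular to $\partial_v^\alpha C_\mu=C_{\partial^\alpha\mu}$. In the
opposite direction,
\begin{equation}\label{eq:Clow}
C_\mu(p,h)\gtrsim\jap p^{1-\kappa}\qquad\text{if }h\in\supp\nu\text{ and }|p\cdot\hat h|\le1.
\end{equation}
Indeed, $B_3$ then contains a disc of radius two in the plane $p+h^\perp$. On the
part of this disc where $|w|\ge1$, we have $\mu(p+w)\gtrsim1$, $|w|\asymp\jap p$ and
$A(|h|/|w|)\gtrsim1$.

The next lemma is used for every term of top order.

\begin{lemma}[Flux estimate]\label{lem:flux}
If $\|J_h\|_\sF\le M\lambda(h)\Omega_p(h)$ for all $h\in\supp\nu$, then
$\|\Div J\|_\sS\lesssim M$.
\end{lemma}

\begin{proof}
Let $r=R_p(\theta)$. Since $(R/r)^{2s}=t/\theta$, it suffices to write
$\Div J=G_0+r\cD_p\cdot G_1$ with
$\|G_0\|_\sB+\|G_1\|_\sB\lesssim Mt^{-1}(R/r)^{2s\beta}$.

If $s<1$, let $G_0$ be the contribution of $|h|_p>r$. For $|h|_p\le r$ use
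\[
-\rD_{-h}J_h=r\cD_p\cdot\Big(\frac{\cO_p^{-1}h}r\int_0^1\rT_{-\vartheta h}J_h\dd\vartheta\Big).
\]
Minkowski's inequality and \eqref{eq:rad} give the bound.

If $s=1$, then $\Div J=\cD_p\cdot V$ with $V=\int\cO_p^{-1}h\,J_h\dd\nu$. By
\eqref{eq:Omega}, $\|V\|_\sF\lesssim MR/t$. Let $V_r$ be the average of
$\rT_{r\cO_py}V$ against a fixed smooth, compactly supported probability density in
$y$. Then
\[
\|V-V_r\|_\sB+\|r\cD_pV_r\|_\sB\lesssim(r/R)^\eps\|V\|_\sF.
\]
Take $G_0=\cD_p\cdot V_r$ and $G_1=(V-V_r)/r$, and note that $2s\beta=1-\eps$.
\end{proof}

\subsection{Estimates for the frozen equation}

Fix $p$ and let $L_pg=-\Div(C_\mu(p,h)\rD_hg)$. This is a Fourier multiplier in $v$
with symbol
\[
\psi(\eta)=\int2(1-\cos h\cdot\eta)\,C_\mu(p,h)\dd\nu\quad(s<1),\qquad
\psi(\eta)=\int(h\cdot\eta)^2C_\mu(p,h)\dd\nu\quad(s=1).
\]
Taking the Fourier transform of $u(t,x+tv,v)$ shows that the solution operator of
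$\partial_t+v\cdot\nabla_x+L_p$ is
\[
U_\theta g=\Sigma_\theta(\Pi_\theta*g),\qquad
\widehat{\Pi_\theta}(\xi,\eta)=\exp\Big(-\int_0^\theta\psi(\eta-\tau\xi)\dd\tau\Big),
\]
where $*$ is convolution in $(x,v)$.

Let $r=R_p(\theta)$. We call $\Phi$ a \emph{$\theta$-kernel} if it is the push-forward
of a Schwartz density under $(y,w)\mapsto(\theta r\cO_py,r\cO_pw)$, with all Schwartz
seminorms $\lesssim1$. This class is stable under $\theta r\cO_p\nabla_x$ and $r\cD_p$.
Every $\theta$-kernel satisfies
\begin{equation}\label{eq:bern}
\|\Phi\|_{L^1}\lesssim1,\qquad\|\Phi*g\|_\infty\lesssim r^{\kappa-d}\|g\|_E.
\end{equation}
For the second bound, note that
$\int|\Phi|\dd x\lesssim\jap pr^{-d}(1+|v|_p/r)^{-d-1}$, and sum \eqref{eq:cell} over
a lattice of ellipsoids.

\begin{lemma}\label{lem:kernel}
For $0<\theta\le T$ we have $\Pi_\theta=\Phi_\theta*\pi_\theta$, where $\Phi_\theta$ is a
$\theta$-kernel and $\pi_\theta$ is a probability measure.
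\end{lemma}

\begin{proof}
Write $\psi=\psi_1+\psi_2$. If $s<1$, let $\psi_2$ be the contribution of $|h|_p>r$.
If $s=1$, let $\psi_2=0$. The symbol $\psi_2$ comes from a finite, even, positive
measure. Its factor in $\widehat{\Pi_\theta}$ is therefore the Fourier transform of a
compound Poisson law $\pi_\theta$. After rescaling, the other factor is
\begin{equation}\label{eq:resc}
\exp\Big(-\int_0^1\tilde\psi(\eta-\vartheta\xi)\dd\vartheta\Big),\qquad
\tilde\psi(\zeta)=\theta\,\psi_1\big((r\cO_p)^{-1}\zeta\big).
\end{equation}

Let $\Gamma=\{y:|y\cdot\hat p|\le|y|/\sqrt2\}$, where $\hat p$ is any unit vector if
$p=0$. If $y\in\Gamma$ and $h=r\cO_py$, then $|p\cdot\hat h|\le1$ and $|h|\le r|y|$.
Recall that $\theta\jap p^{-\kappa}=r^{2s}$ and $r\le\rho$. For $s<1$,
\eqref{eq:Omega}, \eqref{eq:Cup} and \eqref{eq:Clow} give
\[
\tilde\psi(\zeta)=\int_{|y|\le1}(1-\cos y\cdot\zeta)\,j(y)\dd y,\qquad
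\one_\Gamma(y)|y|^{-d-2s}\lesssim j(y)\lesssim|y|^{-d-2s}.
\]
Restricting to $|y|\le\min\{1,|\zeta|^{-1}\}$ shows that
$\tilde\psi(\zeta)\gtrsim\min\{|\zeta|^2,|\zeta|^{2s}\}$. For $s=1$, the same three
bounds show that $\tilde\psi$ is a quadratic form with
\[
\int_{\Gamma\cap B_1}(y\cdot\zeta)^2\dd y\lesssim\tilde\psi(\zeta)\lesssim|\zeta|^2.
\]
In both cases $\tilde\psi\ge c|\zeta|^{2s}-C$, and each derivative of $\tilde\psi$ is
$O(\jap\zeta^2)$. By homogeneity and compactness,
$\int_0^1|\eta-\vartheta\xi|^{2s}\dd\vartheta\gtrsim|(\xi,\eta)|^{2s}$. Hence
\eqref{eq:resc} is bounded in the Schwartz space.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $0\le\tau<t\le T$, $r=R_p(t-\tau)$ and $m,l\le2$. Then
\[
\big\|(r\cD_p)^mU_{t-\tau}(r\cD_p)^lg\big\|_{\sB(t,p)}\lesssim
\begin{cases}\|g\|_E,&\tau\le t/2,\\ \|g\|_{\sB(\tau,p)},&\tau>t/2.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\theta=t-\tau$. Since
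$\nabla_v\Sigma_\theta=\Sigma_\theta(\nabla_v-\theta\nabla_x)$, the function on the left
is $\Sigma_\theta(\Phi*\pi_\theta*g)$ for a $\theta$-kernel $\Phi$. The same identity
shows that $\Sigma_\theta$ is bounded on $\sB(t,p)$. If $\tau>t/2$, the norms
$\sB(t,p)$ and $\sB(\tau,p)$ are equivalent, and Minkowski's inequality finishes the
proof. If $\tau\le t/2$, then $\theta\asymp t$. Because $\|\cO_p^{-1}\|=\jap p$, each
$\nabla_{t,p}^\alpha\Phi$ is again a $\theta$-kernel. Apply \eqref{eq:bern} and
$\|\pi_\theta*g\|_E\le\|g\|_E$.
\end{proof}

We allow any initial time $t_0\in[0,T)$, and no constant will depend on it. If
$t_0=0$, put $\|g\|_\sI=\|g\|_E$. If $t_0>0$, let $\|g\|_\sI$ be the norm $\sB(t_0,0)$
with $N_0+2$ in place of $N_0$.

\begin{proposition}[Schauder estimate]\label{prop:schauder}
Let $G:(t_0,T]\to\mathscr D'$ be continuous, and let
$M=\sup_t\|G(t)\|_{\sS(t,p)}<\infty$. Then
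\[
u(t)=U_{t-t_0}u_0+\int_{t_0}^tU_{t-\tau}G(\tau)\dd\tau
\qquad\text{satisfies}\qquad\|u(t)\|_{\sH(t,p)}\lesssim\|u_0\|_\sI+M.
\]
It solves $(\partial_t+v\cdot\nabla_x+L_p)u=G$ with trace $u_0$ at $t_0$. Any solution
of this problem with compact support is given by the same formula.
\end{proposition}

\begin{proof}
For the first term we use the upper bound in \eqref{eq:H}. If $t\ge2t_0$, apply
Lemma~\ref{lem:smooth} with $\tau=t_0$. If $t<2t_0$, move all derivatives onto $u_0$,
and use Minkowski's inequality and $R_p(t)\lesssim R_0(t_0)$.

For the second term, decompose $G(\tau)$ as in the definition of $\sS(\tau,p)$, with
$\theta=t-\tau$. Lemma~\ref{lem:smooth} gives
\[
\big\|(R_p(t-\tau)\cD_p)^mU_{t-\tau}G(\tau)\big\|_{\sB(t,p)}
\lesssim M\tau^{\beta-1}(t-\tau)^{-\beta},\qquad m\le2.
\]
For $m=0$ the integral in $\tau$ is $O(M)$. Next put $t-\tau=\vartheta t$ and
$a=|z|_p/R$. We use the cases $m=k$ and $m=k+1$, together with
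$\beta+\frac k{2s}=1-\frac\eps{2s}$:
\[
\Big\|\delta_z(R\cD_p)^k\int_{t_0}^tU_{t-\tau}G(\tau)\dd\tau\Big\|_\sB
\lesssim M\int_0^1(1-\vartheta)^{\beta-1}\vartheta^{\frac\eps{2s}-1}
\min\{1,a\vartheta^{-\frac1{2s}}\}\dd\vartheta\lesssim Ma^\eps.
\]
In the last step, the range $\vartheta\ge\frac12$ contributes $O(\min\{1,a\})$. On the
range $\vartheta\le\frac12$ we split at $\vartheta=a^{2s}$ and use $0<\eps<1$. Now
\eqref{eq:H} gives the estimate.

The choice $\theta=T$ writes $G(\tau)=G_0+R_p(T)\cD_p\cdot G_1$ with
$\|G_0\|_E+\|G_1\|_E=O(\tau^{\beta-1})$, which is integrable in time. This justifies
Duhamel's formula and the initial trace. For a compactly supported solution, the
Fourier transform turns the equation into an ordinary differential equation along
characteristics, which gives the last assertion.
\end{proof}

\section{Short-time well-posedness}\label{sec:wp}

\subsection{Localization along the free flow}

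Choose $\phi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\mathbb Z^d}\phi(\cdot-n)^2=1$.
For $j=(n,n')\in\mathbb Z^{2d}$ put
\[
\chi_j(t,x,v)=\phi(x-tv-n)\,\phi(v/\rho-n'),\qquad p_j=\rho n',\qquad \bw_j=\bw(n,p_j).
\]
Define $\tilde\chi_j$ in the same way from a function $\tilde\phi\in C_c^\infty((-4,4)^d)$
equal to one on $[-3,3]^d$. Then
\[
\sum_j\chi_j^2=1,\qquad(\partial_t+v\cdot\nabla_x)\chi_j=0,\qquad
\|\chi_j\|_\sM+\|\rho\nabla_v\chi_j\|_\sM+\|\tilde\chi_j\|_\sM\lesssim1.
\]
Moreover, $\tilde\chi_j(t,x,v+h)=1$ whenever $(x,v)\in\supp\chi_j(t)$ and $|h|\le2\rho$.
On $\supp\tilde\chi_j(t)$ we have $|v-p_j|\le1$, $|x-n-tp_j|\lesssim1$ and
$\bw\asymp\bw_j$. Each of these supports meets a bounded number of the others,
uniformly in $\rho$.

Let $X$ and $X^-$ be the spaces of continuous maps $(t_0,T]\to\mathscr D'$ for which
the first and the second of the following norms is finite:
\begin{gather*}
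\|g\|_X=\sup_{t,j}\bw_j\|\chi_jg(t)\|_{\sH(t,p_j)},\qquad
\|G\|_{X^-}=\sup_{t,j}\bw_j\|\chi_jG(t)\|_{\sS(t,p_j)},\\
\|g_0\|_{X^0}=\sup_j\bw_j\|\chi_j(t_0)g_0\|_\sI .
\end{gather*}
The third norm is for initial data. The norm of $X$ is lower semicontinuous and
controls $L^1_{\rm loc}$ uniformly in time. Hence $X$ is complete, and initial traces
pass to limits in $X$. By \eqref{eq:frame} with $p=0$, every $g\in X$ satisfies
\begin{equation}\label{eq:class}
|\partial_{x,v}^\alpha g(t,x,v)|\le C_{\tau,\rho}\|g\|_X\jap v^{K-\varkappa_2},
\qquad t\ge\tau>0,\quad|\alpha|\le N_0.
\end{equation}
So $g(t)$ is regular, and its derivatives of order less than $N_0$ are continuous in
$(t,x,v)$. For $f,g\in X\cup\{\mu\}$, dominated convergence shows that $\cQ(f,g)$ is
a continuous function for $t>t_0$.

\begin{lemma}\label{lem:loc}
{\rm(i)} We have $\bw_j\|\tilde\chi_jg(t)\|_{\sH(t,p_j)}\lesssim\|g\|_X$. If each $g_j$ is
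supported in $\supp\tilde\chi_j$, then
$\|\sum_jg_j\|_X\lesssim\sup_{t,j}\bw_j\|g_j(t)\|_{\sH(t,p_j)}$. The same holds with
$X^-$ and $\sS$.

{\rm(ii)} If $t_0=0$, then $\|g\|_X\asymp_\rho\|g\|_T$.

{\rm(iii)} If $V$ is the unit neighborhood of $\supp\chi_j(t)$, then
$\|\one_Vf_0\|_E\lesssim\bw_j^{-1}\|f_0\|_{\rm cr}$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:prod}, the bounded overlap, and the equivalence of
neighboring frames and weights.

For the other two parts we compare $\mathbf I$ with $E$. Always $\mathbf Ig\le\|g\|_E$.
Conversely, if $V$ has diameter $\lesssim1$, then $\|\one_Vg\|_E$ is at most a constant
times the supremum of $\mathbf Ig$ over a fixed neighborhood of $V$. To see this, cover
the $x$-projection of $V$ by unit balls. By Fatou's lemma $\mathbf Ig$ is lower
semicontinuous, so its supremum and essential supremum over open sets agree. This
proves (iii).

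Within a bounded distance of $\supp\chi_j(t)$, the frames $(t,v)$ and $(t,p_j)$ are
equivalent and $\bw\asymp\bw_j$. Apply the comparison to each term of \eqref{eq:H},
keeping only $|z|_{p_j}\le R$. The Leibniz rule, and \eqref{eq:interp} when $k=1$, give
$\bw_j\|\chi_jg\|_\sH\lesssim\|g\|_T$. For the reverse bound write $g=\sum\chi_j^2g$, and
note that a ball of radius three meets $O(\rho^{-d})$ of the supports.
\end{proof}

\subsection{Estimates for the linear equation}

The principal part of the linearized equation is
\[
\mathcal P=\partial_t+v\cdot\nabla_x+\mathcal L,\qquad\mathcal Lg=-\Div(C_\mu\rD_hg).
\]
We write $\mathcal P_j=\partial_t+v\cdot\nabla_x+L_{p_j}$ and
$\epsilon_\rho=\rho^\eps+\rho^{2s\beta}$.

\begin{lemma}\label{lem:freeze}
The two errors $\mathcal L(\chi_ju)-\chi_jL_{p_j}u$ and $L_{p_j}(\chi_ju)-\chi_j\mathcal Lu$
are supported in $\supp\tilde\chi_j$. In the frame $(t,p_j)$, their $\sS$-norms are
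$\lesssim\epsilon_\rho\|\tilde\chi_ju\|_\sH$.
\end{lemma}

\begin{proof}
Drop the index $j$. Let $c_1,c_2$ be $C_\mu(v,h)$ and $C_\mu(p,h)$, in either order. By
\eqref{eq:leib},
\begin{align*}
\Div\big(c_1\rD_h(\chi u)\big)-\chi\Div(c_2\rD_hu)
={}&\Div\big(\chi(c_1-c_2)\rD_hu\big)+\Div\big(c_1(\rD_h\chi)\rT_h^\circ u\big)\\
&-\int(\rD_{-h}\chi)\,\rT_{-h}^\circ(c_2\rD_hu)\dd\nu.
\end{align*}
The right side involves only points within velocity distance $2\rho$ of $\supp\chi$. We
may therefore multiply $u$, $c_1$ and $c_2$ by $\tilde\chi$. Then \eqref{eq:Cup} gives
\[
\|c_1\|_\sM+\|c_2\|_\sM\lesssim\Omega_p(h),\qquad
\|\chi(c_1-c_2)\|_\sM\lesssim\rho\,\Omega_p(h).
\]
By \eqref{eq:prod} and \eqref{eq:leib},
$\|\rD_h\chi\|_{\sF_\infty}\lesssim|h|/\rho\le\rho^\eps\lambda(h)$. Lemma~\ref{lem:flux}
now bounds the two divergences by $C\rho^\eps\|u\|_\sH$.

The $\sB$-norm of the last term is at most
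\[
C\|u\|_\sH\int\frac{|h|}\rho\,\lambda(h)\Omega_p(h)\dd\nu
\lesssim t^{-1}(R/\rho)^{2s\beta}\|u\|_\sH.
\]
Here we used \eqref{eq:rad} with $r=\rho$ if $s<1$, and \eqref{eq:Omega} with $R\le\rho$
if $s=1$. By \eqref{eq:low}, its $\sS$-norm is
$\lesssim(T/\rho^{2s})^\beta\|u\|_\sH\le\rho^{2s\beta}\|u\|_\sH$.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $\rho$ be small enough. For all $g_0\in X^0$ and $G\in X^-$, the problem
$\mathcal Pg=G$, $g|_{t=t_0}=g_0$, has a unique solution in $X$. It satisfies
\[
\|g\|_X\le C_0\big(\|g_0\|_{X^0}+\|G\|_{X^-}\big),
\]
with $C_0$ independent of $t_0$ and $T$.
\end{proposition}

\begin{proof}
Let $u_j$ solve $\mathcal P_ju_j=\chi_jG$ with initial value $\chi_j(t_0)g_0$, as in
Proposition~\ref{prop:schauder}. The sum $u=\sum_j\chi_ju_j$ has initial trace $g_0$, and
\[
\mathcal Pu=G+G',\qquad G'=\sum_j\big(\mathcal L(\chi_ju_j)-\chi_jL_{p_j}u_j\big).
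\]
Proposition~\ref{prop:schauder} and Lemmas~\ref{lem:loc} and~\ref{lem:freeze} give
\[
\|u\|_X+\epsilon_\rho^{-1}\|G'\|_{X^-}\le C\big(\|g_0\|_{X^0}+\|G\|_{X^-}\big),
\]
with $C$ independent of $\rho$. Take $\rho$ so small that $C\epsilon_\rho\le\frac12$.
Repeat the construction with the data $(0,-G')$, and continue in this way. The resulting
series converges geometrically in $X$, and its sum is the required solution.

If $g\in X$ solves the problem with zero data and source, then $\chi_jg$ has compact
support and zero trace. It satisfies
$\mathcal P_j(\chi_jg)=L_{p_j}(\chi_jg)-\chi_j\mathcal Lg$. The same three results give
$\|g\|_X\lesssim\epsilon_\rho\|g\|_X$. So $g=0$ if $\rho$ is small.
\end{proof}

From now on $\rho$ is fixed, and constants may depend on it. They remain independent of
$t_0$, $T$ and $\ell$ unless indicated.

\subsection{Estimates for the collision terms}

The collision operator is local in $x$, so we work above one cell at a time. Fix $t$ and
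an index $i=(n,n')$. Put $p=p_i$ and $x_0=n+tp$, and use the frame $(t,p)$. Let
$\mathcal J$ be the set of $j$ for which the $x$-projections of $\supp\chi_j(t)$ and
$\supp\tilde\chi_i(t)$ meet. Each lattice velocity equals $p_j$ for boundedly many
$j\in\mathcal J$, and $\bw_j\asymp\bw(x_0,p_j)$ for $j\in\mathcal J$. Define
\[
\omega(v)=\frac{\bw(x_0,v)}{\bw(x_0,0)},\qquad
\fn(g)=\sup_{j\in\mathcal J}\omega(p_j)\|\chi_jg\|_{\sH(t,p_j)}.
\]
Then $\jap v^{\varkappa_2}\le\omega(v)\le\jap v^{\varkappa_1+\varkappa_2}$, and
\begin{equation}\label{eq:n}
\bw_i\asymp\bw(x_0,0)\,\omega(p),\qquad\fn(g)\lesssim\|g\|_X/\bw(x_0,0),\qquad
\fn(\mu)\lesssim1.
\end{equation}
This normalization lets us treat $\mu$, which has no spatial decay, like any other
function.

Above the $x$-projection of $\supp\tilde\chi_i(t)$ we have $g=\sum_{j\in\mathcal J}g_j$,
where $g_j=\chi_j^2g$. If $\jap q\gtrsim\jap p$, then
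$\omega(p)\lesssim(\jap p/\jap q)^{\varkappa_2}\omega(q)$. So \eqref{eq:frame} gives
\begin{equation}\label{eq:pieces}
\|g_j\|_\sH\lesssim\jap{p_j}^{K-\varkappa_2}\fn(g),\qquad\quad
\|g_j\|_\sB\lesssim\Big(\frac{\jap p}{\jap{p_j}}\Big)^{\varkappa_2-K}\frac{\fn(g)}{\omega(p)}
\quad\text{if }\jap{p_j}\gtrsim\jap p.
\end{equation}

\begin{lemma}\label{lem:coef}
For $h\neq0$, $|w|\le1$ and every bounded kernel $\Psi$,
\begin{align}
\|\tilde\chi_i\rT_wg\|_\sH&\lesssim\fn(g)/\omega(p),\label{eq:a}\\
\|\tilde\chi_i\,\Psi\star f\|_{\sB_\infty}&\lesssim\|\Psi\|_\infty\,\fn(f),\label{eq:bb}\\
\|\tilde\chi_iC_f(\cdot,h)\|_{\sH_\infty}&\lesssim\Omega_p(h)\,\fn(f),\label{eq:c}\\
\Big\|\chi_i\int C_f\,\rT_hg\dd\nu^>\Big\|_\sB&\lesssim\fn(f)\fn(g)/\omega(p).\label{eq:d}
\end{align}
The last two bounds also hold with $C_f^{\rm far}$ in place of $C_f$.
\end{lemma}

\begin{proof}
Only pieces $g_j$ with $|p_j-p|\le3$ enter \eqref{eq:a}, and their frames are equivalent
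to $(t,p)$. For \eqref{eq:bb}, put the derivatives on $f$, apply \eqref{eq:cell} to each
$f_j$, and sum by \eqref{eq:pieces}.

Derivatives and differences pass through $f\mapsto C_f$, and only differences with
$|z|\le R\le1$ matter. Lemma~\ref{lem:plane} therefore gives, for
$\mathsf Z\in\{\sB,\sH\}$,
\begin{equation}\label{eq:slab}
\|\tilde\chi_iC_f(\cdot,h)\|_{\mathsf Z_\infty}\lesssim
\sum_{j\in\mathcal J,\ |(p_j-p)\cdot\hat h|\le4}\jap{p_j-p}^{1-\kappa}\|f_j\|_{\mathsf Z}.
\end{equation}
The same bound holds for $C_f^{\rm far}$. By \eqref{eq:peetre} and \eqref{eq:pieces}, the
sum is $\lesssim\Omega_p(h)\fn(f)\sum_j\jap{p_j}^{2d+2+K-\varkappa_2}$. This series
converges, which proves \eqref{eq:c}.

By Minkowski's inequality, the left side of \eqref{eq:d} is at most
\[
C\int\|\tilde\chi_iC_f(\cdot,h)\|_{\sB_\infty}\|\chi_i\rT_hg\|_\sB\dd\nu^>.
\]
The second factor involves only pieces with $|p_j-p-h|\le2$. We distinguish two regions.

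\emph{Region 1: $|p|\le20$ or $|p+h|\ge|p|/4$.} Here \eqref{eq:pieces} gives
$\|\chi_i\rT_hg\|_\sB\lesssim\fn(g)/\omega(p)$. We conclude by \eqref{eq:c} and
\eqref{eq:mom}.

\emph{Region 2: $|p|>20$ and $|p+h|<|p|/4$.} Now the decay has to come from $f$. We have
$|h|\ge3|p|/4$ and $|p\cdot\hat h|\ge|h|-|p+h|\ge|p|/2$. Hence every term in
\eqref{eq:slab} has $|p_j|\ge|p|/4$ and $\jap{p_j-p}^{1-\kappa}\lesssim\jap{p_j}$. The slab
contains $O(L^{d-1})$ lattice points with $|p_j|\le L$. A dyadic summation of
\eqref{eq:pieces} gives
\[
\|\tilde\chi_iC_f(\cdot,h)\|_{\sB_\infty}\lesssim\jap p^d\,\fn(f)/\omega(p).
\]
The factor $\jap p^d$ is absorbed by $|h|^{-d-2s}$. Finally,
$\|\chi_i\rT_hg\|_\sB\lesssim\jap{p+h}^{K-\varkappa_2}\fn(g)$ by \eqref{eq:pieces}, and this
is integrable in $h$.
\end{proof}

\begin{proposition}\label{prop:Q}
Let $\Lambda_1g=\cQ(\mu,g)+\mathcal Lg$ and $\Lambda_2g=\cQ(g,\mu)$. For $f,g\in X$ and
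$0<\ell\le\rho/2$,
\begin{gather}
\|\cQ(f,g)\|_{X^-}\le C_Q\|f\|_X\|g\|_X,\qquad\|\cQ(\mu,g)\|_{X^-}\lesssim\|g\|_X,\label{eq:Q}\\
\|\Lambda_1g\|_{X^-}\lesssim T^{\frac\eps{2s}}\|g\|_X,\qquad
\|\Lambda_2f\|_{X^-}\lesssim\big(\ell^{d-\kappa}+\ell^\gamma T\big)\|f\|_X.\label{eq:Lam}
\end{gather}
\end{proposition}

\begin{proof}
We bound $\omega(p)\|\chi_i\,\cdot\,\|_\sS$ in terms of $\fn$. The stated estimates then
follow from \eqref{eq:n} and $\bw(x_0,0)\ge1$. Inside $\chi_i\Div(\cdots)$ we may multiply
each factor of the flux by $\tilde\chi_i$.

\emph{The full operator.} By \eqref{eq:prod}, \eqref{eq:a} and \eqref{eq:c}, the localized
flux in \eqref{eq:div} has $\sF$-norm at most
\[
C\lambda(h)\|\tilde\chi_iC_f\|_{\sH_\infty}\|\tilde\chi_ig\|_\sH
\lesssim\lambda(h)\Omega_p(h)\,\fn(f)\fn(g)/\omega(p).
\]
So Lemma~\ref{lem:flux} applies. For the large jumps, Lemma~\ref{lem:cancel},
\eqref{eq:a}, \eqref{eq:bb}, \eqref{eq:d} and \eqref{eq:low} give
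\begin{equation}\label{eq:large}
\omega(p)\|\chi_i\cQ^>(f,g)\|_\sS\lesssim T\,\fn(f)\fn(g).
\end{equation}
This proves \eqref{eq:Q}.

\emph{The operator $\Lambda_1$.} We have
$\Lambda_1g=\cQ^>(\mu,g)-\Div(g\,\rD_hC_\mu)$. The first term is covered by
\eqref{eq:large}. For the second, \eqref{eq:prod}, \eqref{eq:Cup} and \eqref{eq:leib} give
\[
\|\rD_h(\tilde\chi_iC_\mu)\|_{\sF_\infty}\lesssim|h|\,\Omega_p(h)
\lesssim R^\eps\lambda(h)\Omega_p(h).
\]
Apply Lemma~\ref{lem:flux} and $R\le T^{1/2s}$.

\emph{The near part of $\Lambda_2$.} If $s<1$, then $C_f^{\rm near}$ vanishes for
$|h|>2\ell$. So there are no large jumps, and
\[
\cQ^{\rm near}(f,\mu)=\Div\big(C_f^{\rm near}\rD_h\mu-\mu\,\rD_hC_f^{\rm near}\big).
\]
We now let $\mu$ play the role of the coefficient. Its Gaussian decay gives
$\|\tilde\chi_i\mu\|_{\sH_\infty}\lesssim\jap p^{-2d-2}\le\Omega_p(h)$. By Minkowski's
inequality and \eqref{eq:a},
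\[
\|\tilde\chi_iC_f^{\rm near}\|_\sH\lesssim
\int_{h^\perp\cap B_{2\ell}}\|\tilde\chi_i\rT_wf\|_\sH\,|w|^{1-\kappa}\dd w
\lesssim\ell^{d-\kappa}\,\fn(f)/\omega(p).
\]
Lemma~\ref{lem:flux} gives the term $\ell^{d-\kappa}$ in \eqref{eq:Lam}.

\emph{The far part of $\Lambda_2$.} By \eqref{eq:nondiv} and Lemma~\ref{lem:cancel},
\[
\cQ^{\rm far}(f,\mu)=-\int C_f^{\rm far}\rD_{-h}\rD_h\mu\dd\nu
+\int C_f^{\rm far}(\rT_h\mu-\mu)\dd\nu^>+\mu\,(\Psi^{\rm far}\star f).
\]
On $\supp\nu$ we have $\|\chi_i\rD_{-h}\rD_h\mu\|_\sB\lesssim|h|^2/\omega(p)$.
Lemma~\ref{lem:coef} and \eqref{eq:mom} then give
$\omega(p)\|\chi_i\cQ^{\rm far}(f,\mu)\|_\sB\lesssim\ell^\gamma\fn(f)$. We conclude by
\eqref{eq:low}.
\end{proof}

\subsection{Contraction and nonnegativity}

\begin{proof}[Proof of Theorem~\ref{thm}]
Equation \eqref{eq:f} reads $\mathcal Pf=\Lambda_1f+\Lambda_2f+\cQ(f,f)$. Choose first $\ell$,
then $T=T_0$, and then $M\in(0,1)$, so that for every $t_0$
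\begin{equation}\label{eq:choice}
C_0\|\Lambda_1\|_{X\to X^-}\le\tfrac18,\qquad C_0\|\Lambda_2\|_{X\to X^-}\le\tfrac18,
\qquad C_0C_QM\le\tfrac18.
\end{equation}

\emph{Step 1: uniqueness.} Take $t_0=0$. Let $f$ and $\tilde f$ be distributional
solutions with the same trace and with $X$-norms at most $M$. By \eqref{eq:class} and the
equation, their time derivatives are locally bounded for $t>0$. So we may take them
continuous in time. The difference $u=f-\tilde f$ has zero trace and satisfies
\[
\mathcal Pu=\Lambda_1u+\Lambda_2u+\cQ(f,u)+\cQ(u,\tilde f).
\]
Propositions~\ref{prop:lin} and~\ref{prop:Q}, with \eqref{eq:choice}, give
$\|u\|_X\le\frac12\|u\|_X$. Hence $u=0$.

\emph{Step 2: regularized data.} Let $t_0\in(0,T)$ and $r=t_0^{1/2s}$. Let
$\varrho=\varrho^x(x)\varrho^v(v)$ be a standard even, nonnegative mollifier at the scales
$|x|\le t_0r$ and $|v|\le r$. Put
\[
\Theta(v)=\frac{\varrho*\mu}\mu=\int\varrho^v(u)e^{-|u|^2/2}\cosh(u\cdot v)\dd u,\qquad
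g_0=\frac{\varrho*f_0}\Theta.
\]
Then $\mu+g_0=\Theta^{-1}\varrho*(\mu+f_0)\ge0$, and $g_0\to f_0$ in $L^1_{\rm loc}$ as
$t_0\to0$. Since $\Theta\ge e^{-1/2}$ and $|\partial^\alpha\Theta|\le\Theta$, each derivative
of $1/\Theta$ is bounded uniformly in $t_0$. The mollifier is a $t_0$-kernel for $p=0$. So
\eqref{eq:bern} and Lemma~\ref{lem:loc}(iii) give $\|g_0\|_{X^0}\le C_2\|f_0\|_{\rm cr}$,
with $C_2$ independent of $t_0$. Set $M_0=2C_0C_2\|f_0\|_{\rm cr}$ and assume that
$M_0\le M$.

\emph{Step 3: a nonnegative solution on $[t_0,T]$.} The set
\[
\mathcal V=\{g\in X:\ \|g\|_X\le M_0,\ \mu+g\ge0\}
\]
is closed and contains $0$. For $g\in\mathcal V$, consider the linear problem
\begin{equation}\label{eq:iter}
\mathcal Pf=\Lambda_1f+\cQ(g,f)+\Lambda_2g,\qquad f|_{t=t_0}=g_0.
\end{equation}
By \eqref{eq:choice}, the operator $\Lambda_1+\cQ(g,\cdot)$ has norm at most $1/(4C_0)$.
Proposition~\ref{prop:lin} and a Neumann series give a unique solution $f\in X$, and
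\[
\|f\|_X\le\tfrac43\big(\tfrac12M_0+\tfrac18M_0\big)\le M_0.
\]
If $f'$ corresponds to $g'\in\mathcal V$, the same estimates give
$\|f-f'\|_X\le\frac14\|f-f'\|_X+\frac14\|g-g'\|_X$. So the map $g\mapsto f$ contracts
distances by the factor $1/3$.

It remains to show that $F=\mu+f\ge0$. Equation \eqref{eq:iter} is the same as
\[
\partial_tF+v\cdot\nabla_xF=\cQ(\mu+g,F)=\mathcal A_{\mu+g}F+F\,\mathcal K(\mu+g).
\]
Because $t_0>0$, the bound \eqref{eq:class} holds up to the initial time. Thus $F$ is
bounded and continuous on $[t_0,T]\times\R^{2d}$, and it tends to zero uniformly as
$|v|\to\infty$. It is a classical solution for $t>t_0$. The function $\mathcal K(\mu+g)$ is
bounded, by \eqref{eq:nondiv}, \eqref{eq:Cup}, \eqref{eq:mom} and Lemma~\ref{lem:cancel}.

Let $c_0=1+\|\mathcal K(\mu+g)\|_\infty$ and $H=e^{-c_0t}F$. Suppose that $\inf H=-2c<0$, and
choose $V$ such that $H>-c$ for $|v|>V$. For small $a>0$, the function $H+a\jap x$ attains a
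minimum of at most $-c$. At the minimum point we have $t>t_0$, $|v|\le V$, $H\le-c$,
$\partial_tH\le0$ and $|\nabla_xH|\le a$. We also have $\mathcal A_{\mu+g}H\ge0$ there, since
$C_{\mu+g}\ge0$ and $v$ minimizes $H(t,x,\cdot)$. Therefore
\[
aV\ge\partial_tH+v\cdot\nabla_xH=\mathcal A_{\mu+g}H+\big(\mathcal K(\mu+g)-c_0\big)H\ge c,
\]
which is false for small $a$. So the map sends $\mathcal V$ into itself. Its fixed point
solves \eqref{eq:f} on $(t_0,T]$ with trace $g_0$.

\emph{Step 4: the limit $t_0\to0$.} Let $f^n$ be these solutions for a sequence
$t_n\downarrow0$ of initial times, and let $g_0^n$ be their data. On each interval
$[\tau,T]$ with $\tau>0$, they satisfy \eqref{eq:class} uniformly in $n$. By the equation,
$\partial_tf^n$ is locally bounded there, also uniformly in $n$. By the Arzel\`a--Ascoli
theorem and interpolation, a subsequence converges locally uniformly on
$(0,T]\times\R^{2d}$, together with its $(x,v)$-derivatives of order at most two. By
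dominated convergence the limit $f$ solves \eqref{eq:f} for $t>0$, and $\mu+f\ge0$. Lower
semicontinuity gives $\|f\|_X\le M_0$.

By Proposition~\ref{prop:Q}, the right side $G^n$ of \eqref{eq:f} for $f^n$ is bounded in
$X^-$. Take $\theta=T$ in the definition of $\sS$. For each test function $\zeta$ this gives
$|\langle G^n(t),\zeta\rangle|\le C_\zeta t^{\beta-1}$. The functions $f^n(t)$ are bounded in
$L^1_{\rm loc}$, so the equation yields
\[
|\langle f^n(t)-g_0^n,\zeta\rangle|\le C_\zeta\,t^\beta,\qquad t_n<t\le T.
\]
Letting $n\to\infty$ and then $t\to0$ shows that $f(t)\to f_0$ in $\mathscr D'$.

Finally, by Lemma~\ref{lem:loc}(ii) there is $C_3\ge1$ with
$C_3^{-1}\|\cdot\|_X\le\|\cdot\|_{T_0}\le C_3\|\cdot\|_X$ when $t_0=0$. The theorem holds with
\[
C_1=\max\{1,2C_0C_2C_3\},\qquad\delta_*=M/C_3,\qquad\delta_{\rm loc}=\delta_*/(4C_1).
\qedhere
\]
\end{proof}

\end{document}
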